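\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\elam}{\mathbb{E}_{\lambda_\bullet}}
\newcommand{\emu}{\mathbb{E}_{\mu_\bullet}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\om}{\omega}
\newcommand{\vps}{\varphi_\sigma}

\begin{document}
\title{The CM polarization by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discriminants, resultants, CM polarization, interpolation, Mabuchi energy.}

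\begin{abstract}
Paul attached to a family of polarized manifolds a pair of invertible sheaves on the base. He proved that both are globally generated, and that the associated morphisms are the resultant and the hyperdiscriminant of the fibers. His proof uses determinants of direct images of Koszul complexes. We deduce the theorem from the Riemann--Hurwitz formula and Cramer's rule. The same argument allows the base to be singular and the fibers to be singular in codimension two. We also give a self-contained derivation of Paul's applications to the Mabuchi energy, by averaging a product formula for the hyperdiscriminant.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The existence of constant scalar curvature K\"ahler metrics on a polarized manifold is governed by the Mabuchi energy. Following a suggestion of Yau, Tian \cite{Tia97} restricted this energy to the Bergman metrics of an embedding $X\subset\PP^N$ and compared it with a line bundle on the base of a family containing $X$, the CM polarization. This bundle need not have any sections. Paul \cite{Pau12b} replaced it by a \emph{pair} of line bundles, and his main theorem says that both are globally generated. Our aim is to give a short and elementary proof of that theorem.

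\subsection{The CM polarization}
Put $G=SL(N+1,\C)$. Schemes are nonempty and of finite type over $\C$, and ``point'' means closed point.

\begin{definition}
A \textbf{\emph{family}} is a closed subscheme $\XX\subset Y\times\PP^N$, flat over $Y$, whose fibers $X_y$ are irreducible varieties, nonsingular in codimension one, with a common Hilbert polynomial
\[
P(T)=c_n\binom Tn+c_{n-1}\binom T{n-1}+\cdots,\qquad n\geq1,\quad d:=c_n\geq2 .
\]
It is \textbf{\emph{equivariant}} if $G$ acts on $Y$ and preserves $\XX$.
\end{definition}

Families of polarized manifolds are those with smooth fibers. Each fiber has a normalized resultant $R(X_y)$ and hyperdiscriminant $\Delta(X_y)$. These are vectors, defined up to scale, in two irreducible $G$-modules $\elam$ and $\emu$ (see Section \ref{basic}). So we have maps of sets
\[
R:Y\to\PP(\elam),\qquad \Delta:Y\to\PP(\emu).
\]

\begin{theorem}[Positivity of the CM polarization]\label{main}
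Let $\XX\to Y$ be an equivariant family with $Y$ reduced. There are $\mathscr L_R,\mathscr L_\Delta\in\operatorname{Pic}^G(Y)$ with the following properties.
\begin{enumerate}
\item[$i)$] Both are globally generated.
\item[$ii)$] $\Gamma(Y,\mathscr L_R)$ and $\Gamma(Y,\mathscr L_\Delta)$ contain base point free $G$-submodules isomorphic to $\elam^\vee$ and $\emu^\vee$ respectively.
\item[$iii)$] The morphisms defined by these submodules are $R$ and $\Delta$.
\end{enumerate}
\end{theorem}

For smooth fibers this is \cite[Theorem 1.2]{Pau12b}, where the proof is written for a smooth quasi-projective base. That proof resolves an incidence variety by a Koszul complex, twists it, pushes it forward, and extends the determinant of the result across a divisor. It takes from earlier work the dual nondegeneracy of $X\times\PP^{n-1}$, the degree of the hyperdiscriminant, and an Euler characteristic identity which fixes the order of vanishing. For $R$ the theorem is older \cite{MFK,Fog69,KM76}, and those proofs also use determinants of complexes.

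Later, Kapadia \cite{Kap13} and Reboulet \cite{Reb26} identified the discriminant line with a Deligne pairing. In the relative case they take as given that the discriminants of the fibers fit together into a line bundle, which is the point at issue here. Sturmfels \cite[Theorem 4.1]{Stu17} showed that the hyperdiscriminant, under the name \emph{Hurwitz form}, commutes with suitable one-parameter limits. He reduces to the class formula for plane curves.

Our proof rests on one observation. An irreducible hypersurface of known degree is determined by finitely many of its points, and Cramer's rule writes down its equation in terms of them. For the hypersurfaces in question such points move algebraically with $y$, because they come from a vector bundle over a smooth $Y$-scheme. No resolutions, direct images or Deligne pairings are needed.

The ingredients are classical. Interpolation is a standard way to compute the equation of a single hypersurface (see for instance \cite{EKKL}), and our computation of the degree is that of \cite[Theorem 1.1]{Stu17}. What we contribute is the use of interpolation over the base. The proof has no use for properness of the incidence variety, and this is why singular fibers are allowed.

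\subsection{CM (semi)stability}
Paul combines his theorem with the energy formula of \cite{Pau12a} to obtain two further results. We prove these too, including the formula.

Fix a Hermitian form $h$ on $\C^{N+1}$. It induces norms on $\elam$ and $\emu$, and a Fubini--Study distance $d_g$ on $\PP(\elam\oplus\emu)$. Scale $R=R(X)$ and $\Delta=\Delta(X)$ to length one, and put
\[
\OO_{R\Delta}=G\cdot[(R,\Delta)],\qquad \OO_R=G\cdot[(R,0)] .
\]
Following \cite{Pau12b}, $X$ is \textbf{\emph{semistable}} if these orbits have disjoint closures. It is \textbf{\emph{numerically semistable}} if the weight polytopes satisfy $\mathcal N(R)\subset\mathcal N(\Delta)$ for every maximal torus of $G$. For smooth $X$, let $\nu_X(\sigma)$ be the Mabuchi energy of $\sigma^*\om_{FS}|_X$ relative to $\om_{FS}|_X$.

\begin{theorem}[{Paul \cite[Theorem 1.3]{Pau12b}}]\label{bounds}
Let $\XX\to Y$ be an equivariant family with smooth fibers, and let $X$ be one of them.
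\begin{enumerate}
\item $\nu_X$ is bounded below on $G$ if and only if $X$ is semistable.
\item In that case, with $M$ depending only on $c_n$, $c_{n-1}$ and $h$,
\[
\Big|(n+1)\inf_G\nu_X-\frac1{d^2}\log\tan^2d_g(\overline\OO_{R\Delta},\overline\OO_R)\Big|\leq M .
\]
\item $\nu_X$ is bounded below on each algebraic one-parameter subgroup if and only if $X$ is numerically semistable.
\item The points of $Y$ with numerically semistable fiber form a constructible set.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Paul \cite[Theorem 1.4]{Pau12b}}]\label{arcs}
Let $X\subset\PP^N$ be a smooth variety of degree $d\geq2$ with $\inf_G\nu_X=-\infty$. There are an algebraic one-parameter subgroup $\lambda$ and a holomorphic map $\sigma$ from a disk about $0$ to $G$ such that $\nu_X(\lambda(t)\sigma(t))\to-\infty$ as $t\to0$.
\end{theorem}

\begin{remark}
For general pairs of vectors, numerical semistability does not imply semistability \cite{PSZ}. Criteria in terms of arcs are developed in \cite{DR24}.
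\end{remark}

\subsection{Organization}
Sections \ref{basic} and \ref{interp} contain the whole proof of Theorem \ref{main}. Section \ref{compl} has two complements for smooth fibers. It extends the theorem to nonreduced bases, such as open subsets of Hilbert schemes, and it recovers the determinantal description of the two sheaves. Section \ref{energy}, which does not use Section \ref{compl}, proves Theorems \ref{bounds} and \ref{arcs}.

\section{The Basic Construction}\label{basic}

\subsection{Resultants and hyperdiscriminants}
Let $X\subset\PP^N$ be an irreducible variety of dimension $n\geq1$ and degree $d\geq2$, nonsingular in codimension one. We use the same letter for a point of $\PP^N$ and for a vector representing it. For $x\in X^{sm}$ let $T_x\subset\C^{N+1}$ be the tangent space of the cone over $X$. It has dimension $n+1$ and contains $x$.

Let $M_k$ be the space of $k\times(N+1)$ matrices, whose rows we view as linear forms. Define
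\begin{equation}\label{inc}
\begin{split}
I_R&=\{(x,A)\in X^{sm}\times M_{n+1}\ :\ Ax=0\},\\
I_\Delta&=\{(x,a,A)\in X^{sm}\times\PP^{n-1}\times M_n\ :\ Ax=0,\ aA|_{T_x}=0\}.
\end{split}
\end{equation}
The conditions on $A$ are linear, of constant rank $n+1$ and $2n$ respectively. (For the second, change the rows so that $a=(1,0,\dots,0)$.) Thus $I_R$ and $I_\Delta$ are vector bundles over $X^{sm}$ and $X^{sm}\times\PP^{n-1}$. They are irreducible of dimension $\dim M_k-1$, where $k=n+1$ and $k=n$ respectively.

Let $Z_R\subsetneq M_{n+1}$ and $Z_\Delta\subsetneq M_n$ be the closures of their images. Then $Z_R$ is the Cayley--Chow locus of $X$. The cone over the Segre image of $X\times\PP^{n-1}$ has tangent spaces $x\otimes\C^n+T_x\otimes a$, so $Z_\Delta$ is the cone over its dual variety. The image of $I_\Delta$ consists of those $A$ whose rows fail to cut $X^{sm}$ transversally.

We begin with a classical fact about curves.

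\begin{lemma}\label{pencil}
Let $C\subset\PP^N$ be a smooth irreducible curve of degree $d\geq2$ and genus $g$, and let $u,v$ be general linear forms. Then $f=u/v:C\to\PP^1$ has exactly $2d+2g-2$ branch values, all finite. Over each lies a single ramification point, which is simple.
\end{lemma}

\begin{proof}
In a local parametrization $x(z)$ of $C$, the variety $I_\Delta$ is given by $\ell(x)=\ell(x')=0$. Its tangent vectors $(\dot z,\dot\ell)$ are given by
\[
\dot\ell(x)=0,\qquad \dot\ell(x')+\dot z\,\ell(x'')=0 .
\]
Since $C$ is not a line, $\ell(x'')\neq0$ off a proper closed subset of $I_\Delta$. There the differential of $I_\Delta\to M_1$ has as its image the hyperplane $\{\dot\ell(x)=0\}$. So $Z_\Delta$ is a hypersurface, and at a general point its tangent hyperplane determines $x$.

Hence, outside a subset of $M_1$ of codimension at least two, a linear form has at most one multiple zero on $C$, and that zero is double. A general line $t\mapsto u-tv$ avoids this subset. The form $v$ has $d$ simple zeros on $C$, none shared with $u$. The Riemann--Hurwitz formula now gives the count.
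\end{proof}

\begin{proposition}\label{degree}
$Z_R$ and $Z_\Delta$ are irreducible hypersurfaces. Their irreducible equations $R_X$ and $\Delta_X$ are invariant under the left action of $SL(k,\C)$. They are homogeneous in each row, of degrees $d$ and $\delta:=2nd-2c_{n-1}$ respectively.
\end{proposition}

\begin{proof}
Let $Z$ be $Z_R$ or $Z_\Delta$. Consider the \emph{test line}
\[
A_t=(\ell_1,\dots,\ell_{k-1},u-tv),\qquad t\in\C,
\]
where all the forms are general. It avoids any given subvariety of $M_k$ of codimension at least two, as one sees by projecting along its direction. So it meets $Z$ only at points in the image of \eqref{inc}, and if it meets $Z$ at all then $Z$ is a hypersurface. In that case let $F$ be the irreducible equation. As we are in characteristic zero, $F(A_t)$ has simple roots, and their number is the degree of $F$ in the last row. We count them.

For $Z_R$, the forms $\ell_1,\dots,\ell_n$ cut $X$ in $d$ distinct smooth points $x_i$. The roots are the $d$ values $u(x_i)/v(x_i)$.

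For $Z_\Delta$, Bertini's theorem shows that $\ell_1,\dots,\ell_{n-1}$ cut $X$ transversally in a smooth irreducible curve $C\subset X^{sm}$. The roots are the branch values of $u/v$ on $C$, and there are $2d+2g-2>0$ of them. The Hilbert polynomial $dT+1-g$ of $C$ is the $(n-1)$-st difference of that of $X$, namely $d(T-n+1)+c_{n-1}$. Hence $2d+2g-2=\delta$.

Finally $GL(k,\C)$ preserves $Z$, so it acts on $F$ by a power of the determinant. This gives the invariance, and the same homogeneity in every row.
\end{proof}

\begin{remark}
The assertions about $R_X$ and their proof are valid also when $n=0$ or $d=1$. If $X$ is smooth and $L=\OO_X(1)$, adjunction gives $\delta=(K_X+(n+1)L)\cdot L^{n-1}$. Thus
\begin{equation}\label{mu}
\deg\Delta_X=n\delta=n(n+1)d-d\mu,
\end{equation}
where $\mu=-nK_X\cdot L^{n-1}/d$ is the average scalar curvature.
\end{remark}

\subsection{Normalization of the degrees}
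Put $r=n(n+1)d\delta$. As in \cite{Pau12b}, set
\begin{align*}
R(X)&=R_X^{\,n\delta}\ \in\ \elam:=\C_r[M_{n+1}]^{SL(n+1,\C)},\\
\Delta(X)&=\Delta_X^{(n+1)d}\ \in\ \emu:=\C_r[M_n]^{SL(n,\C)},
\end{align*}
where $\C_r[\,\cdot\,]$ denotes forms of degree $r$. The group $G$ acts by $(\sigma F)(A)=F(A\sigma)$. By \eqref{inc}, $R(\sigma X)=\sigma R(X)$ and $\Delta(\sigma X)=\sigma\Delta(X)$ up to scale. The modules $\elam$ and $\emu$ are graded pieces of the coordinate rings of Grassmannians, and are therefore irreducible \cite[Chapter 9]{Ful97}.

\section{Families of Resultants and Discriminants}\label{interp}

\subsection{Interpolation}
We use the standard fact that regularity can be checked on a flat cover. If $U\to Y$ is flat and surjective, a morphism out of $U$ whose two pullbacks to $U\times_YU$ agree factors through $Y$ \cite[VIII, 5.2]{SGA1}.

\begin{lemma}\label{cramer}
Let $\II\to Y$ be a smooth morphism with $Y$ reduced, let $\phi:\II\to\C^q$ be a morphism, and let $E$ be a finite dimensional space of polynomials on $\C^q$. Suppose that for every $y\in Y$ the elements of $E$ vanishing on $\phi(\II_y)$ form a line $\kappa(y)$. Then $\kappa:Y\to\PP(E)$ is a morphism.
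\end{lemma}

\begin{proof}
Let $F_0,\dots,F_s$ be a basis of $E$. On the $s$-fold fiber product $\II\times_Y\dots\times_Y\II$ consider the regular $E$-valued function
\begin{equation}\label{det}
\Phi(p_1,\dots,p_s)=\det
\begin{pmatrix}
F_0&\cdots&F_s\\
F_0(\phi(p_1))&\cdots&F_s(\phi(p_1))\\
\vdots&&\vdots\\
F_0(\phi(p_s))&\cdots&F_s(\phi(p_s))
\end{pmatrix}.
\end{equation}
It is nonzero exactly on the open set $U$ where the evaluations at $\phi(p_1),\dots,\phi(p_s)$ are independent functionals on $E$. There it spans their common kernel. If the $p_i$ lie over $y$, this kernel contains $\kappa(y)$, so
\[
[\Phi(p_1,\dots,p_s)]=\kappa(y).
\]
The evaluations at all points of $\phi(\II_y)$ span the annihilator of $\kappa(y)$, so some $s$ of them are independent. Hence the smooth morphism $U\to Y$ is surjective. The two pullbacks of $[\Phi]$ to $U\times_YU$ agree at every point. They are equal because $U\times_YU$, being smooth over $Y$, is reduced. Thus $[\Phi]$ descends to $Y$, where it is $\kappa$.
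\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\XX^\circ\subset\XX$ be the open set where $\XX\to Y$ is smooth. By flatness its fibers are the $X_y^{sm}$, and the spaces $T_x$ form a vector bundle on it. So each line of \eqref{inc} defines a vector bundle $\II$, over $\XX^\circ$ or over $\XX^\circ\times\PP^{n-1}$. In particular $\II\to Y$ is smooth.

Let $\phi:\II\to M_k$ be the projection, and put $E=\C_e[M_k]$ with $e=(n+1)d$ or $e=n\delta$ respectively. By Proposition \ref{degree}, $\phi(\II_y)$ is dense in an irreducible hypersurface of degree exactly $e$. So the elements of $E$ vanishing on it are the scalar multiples of $R_{X_y}$, respectively $\Delta_{X_y}$. By Lemma \ref{cramer} these lines depend regularly on $y$. Taking a fixed power of a form is a morphism of projective spaces. Hence $R$ and $\Delta$ are morphisms, and we have seen that they are equivariant. Put
\[
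\mathscr L_R=R^*\OO(1),\qquad\mathscr L_\Delta=\Delta^*\OO(1),
\]
with the induced linearizations. Pulling back linear forms gives $G$-maps
\[
\elam^\vee\to\Gamma(Y,\mathscr L_R),\qquad\emu^\vee\to\Gamma(Y,\mathscr L_\Delta).
\]
Their images are base point free and define $R$ and $\Delta$. The maps are nonzero and their sources are irreducible, so they are injective. \qed

\begin{example}
For a family of smooth plane conics, \eqref{det} is the $6\times6$ determinant that gives the dual conic from five tangent lines.
\end{example}

\begin{remark}
The group played no part in the regularity of $R$ and $\Delta$. If some other group acts through a homomorphism to $G$, everything persists except the injectivity of the last two maps. That can fail, for instance when $Y$ is a point.
\end{remark}

\section{Complements on the CM Polarization}\label{compl}

In this section the fibers are smooth. We keep the notation $\II,E,e,\kappa$ of the last proof, and write $Z_y$ for the hypersurface attached to $X_y$. The map $\II_y\to Z_y$ is \emph{birational}. Indeed, by the proof of Proposition \ref{degree}, each point of $Z_y$ on a general test line has exactly one preimage. (For $Z_\Delta$, the point $x$ is unique by Lemma \ref{pencil}, and $a$ is unique because $\ell_1,\dots,\ell_{n-1}$ are independent on $T_x$.)

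\subsection{Nonreduced bases}
Here we use the classical device of eliminating a variable by a characteristic polynomial.

\begin{proposition}
For any $Y$, reduced or not, there is a unique line subbundle $\mathscr K\subset E\otimes\OO_Y$ whose local sections vanish on the scheme $\II$. Consequently, for smooth fibers, Theorem \ref{main} holds over any $Y$.
\end{proposition}

\begin{proof}
The pullback of $\mathscr K$ to the cover $U$ of Lemma \ref{cramer} must be the common kernel of the $s$ evaluations. This proves uniqueness, so existence is a local question.

Write $\PP(M_k)=\PP^q$. After shrinking $Y$ to an affine open set, choose coordinates $z_0,\dots,z_q$ such that $(1,0,\dots,0)$ lies on no $Z_y$. Projection from this point gives a proper morphism of smooth $Y$-schemes
\[
\beta:\PP(\II)\to Y\times\PP^{q-1},
\]
which is generically finite of degree $e$ on each fiber. Let $W$ be the largest open set over which $\beta$ is finite. Since $\PP(\II_y)$ is irreducible of dimension $q-1$, the complement of $W$ has codimension at least two in each fiber. A finite morphism between smooth varieties of equal dimension is flat, and flatness can be checked on fibers \cite[6.1.5, 11.3.10]{EGA}. So $\beta_*\OO$ is locally free of rank $e$ on $W$.

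Multiplication by $z_0$ maps $\beta_*\OO$ to $\beta_*\OO\otimes\OO(1)$. Its characteristic polynomial is
\[
F=z_0^e+a_1z_0^{e-1}+\dots+a_e,\qquad a_j\in\Gamma(W,\OO(j)).
\]
The scheme $Y\times\PP^{q-1}$ has depth at least two along the complement of $W$, so the $a_j$ extend across it \cite[6.3.1, 5.10.5]{EGA}. Thus $F$ is a nowhere zero section of $E\otimes\OO_Y$. By the Cayley--Hamilton theorem it vanishes on $\beta^{-1}(W)$. This open set is dense in each fiber of a smooth morphism, hence schematically dense \cite[11.10.10]{EGA}. So $F$ vanishes on $\II$, and we take $\mathscr K=\OO_YF$.

By uniqueness, $\mathscr K$ commutes with base change and is preserved by $G$ and by $SL(k,\C)$. The latter group is perfect, so it acts trivially on $\mathscr K$. The proof of Theorem \ref{main} now concludes as before.
\end{proof}

\subsection{The determinantal description}
Let $Y$ be reduced. Let $\pi:B\to Y$ be $\XX$ or $\XX\times\PP^{n-1}$, the latter in its Segre embedding. Put $\mathcal Q=(M_k\otimes\OO_B)/\II$. This is $\OO(1)^{\oplus(n+1)}$, respectively the relative bundle of one-jets of $\OO(1)$. In \cite[Section 4]{Pau12b} the two sheaves are defined as the powers, with exponents $n\delta$ and $(n+1)d$, of
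\[
\mathcal A=\bigotimes_i(\det\mathcal V_i)^{(-1)^i},\qquad
\mathcal V_i=\pi_*\big(\textstyle\bigwedge^i\mathcal Q^\vee\otimes\OO(m)\big),\quad m\gg0 .
\]
Property $iii)$ determines the sheaves up to isomorphism, so these must agree with ours. Here is a direct check, by Cayley's argument as in \cite{GKZ,Pau12b}.

\begin{proposition}
There is an equivariant isomorphism $\mathcal A\cong\kappa^*\OO(1)$.
\end{proposition}

\begin{proof}
Let $F_y$ span $\kappa(y)$. For $A\in M_k$ put $Y_A=\{y:F_y(A)\neq0\}$. These open sets cover $Y$, and evaluation at $A$ is a frame of $\kappa^*\OO(1)$ on $Y_A$. Over $Y_A$ the section $A$ of $\mathcal Q$ has no zeros, so by Serre vanishing, contraction with $A$ makes $\mathcal V_\bullet$ an exact complex. Its determinant is a frame $\tau_A$ of $\mathcal A$. It is regular in $(y,A)$ and homogeneous in $A$ of degree $-\sum(-1)^iib_i$, where $b_i=\operatorname{rank}\mathcal V_i$ \cite[Appendix A]{GKZ}.

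A general line in $\PP(M_k)$ gives a section of $\mathcal Q\boxtimes\OO(1)$ on $B_y\times\PP^1$. By birationality its zero scheme consists of $e$ reduced points. Taking Euler characteristics in its twisted Koszul resolution gives $e=\sum(-1)^i(1-i)b_i$. Since $\sum(-1)^ib_i=0$, the degree of $\tau_A$ is $e$.

For fixed $y$, the function $A\mapsto\tau_A(y)$ is a unit on $M_k\setminus Z_y$ of degree $e$, so it is a constant multiple of $F_y$. Therefore $\tau_A/\tau_{A'}=F_y(A)/F_y(A')$. The two systems of frames have the same transition functions, and $G$ permutes them in the same way.
\end{proof}

\section{The Mabuchi Energy}\label{energy}

Let $X$ be smooth, and take $h$ to be the standard form. Write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and
\[
\om=dd^c\log|x|^2,\qquad\vps=\log\frac{|\sigma x|^2}{|x|^2},\qquad\om_\sigma=\om+dd^c\vps .
\]
Normalize the Ricci form $\operatorname{Ric}$ of $\om|_X$ to lie in $c_1(X)$. Put $\Theta=\sum_{j=0}^{n-1}\om_\sigma^j\om^{n-1-j}$, so that $dd^c\vps\wedge\Theta=\om_\sigma^n-\om^n$. We use the usual closed form of the Mabuchi energy \cite{Che00,Tia00}:
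\begin{equation}\label{chentian}
d\cdot\nu_X(\sigma)=\int_X\log\frac{\om_\sigma^n}{\om^n}\,\om_\sigma^n-\int_X\vps\operatorname{Ric}\wedge\Theta+\frac{\mu}{n+1}\sum_{j=0}^n\int_X\vps\,\om_\sigma^j\om^{n-j}.
\end{equation}

\subsection{Gaussian averages}
Let $\Av$ denote the average over matrices $A$ with independent standard complex Gaussian entries. For a nonzero rational function $F$ on $M_k$ put
\[
\mm(F)=\Av\log|F(A)|^2,\qquad\mm_\sigma(F)=\mm(\sigma F)-\mm(F).
\]
The first lemma is a form of Mahler's inequality.

\begin{lemma}\label{mahler}
For any norm on $\C_r[M_k]$, the function $\mm(F)-\log\|F\|^2$ is bounded.
\end{lemma}

\begin{proof}
We may take $\|F\|$ to be the maximum of $|F|$ on the unit sphere. Then $|F(A)|\leq\|F\|\,|A|^r$ gives the upper bound. Choose unitary coordinates $z_i$ in which the maximum is attained at $(1,0,\dots,0)$. As a polynomial in $z_1$, $F$ has degree $r$ and leading coefficient of modulus $\|F\|$. By Jensen's formula $\Av\log|z_1-\alpha|^2\geq\Av\log|z_1|^2$ for all $\alpha\in\C$. Factoring $F$ in $z_1$ gives the lower bound.
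\end{proof}

The next lemma is also known. Part $(a)$ is Crofton's formula (compare \cite{SZ99}), and $(b)$ goes back to Philippon \cite{Phi91} and Zhang \cite{Zha96}.

\begin{lemma}\label{chow}
Let $V\subset\PP^N$ be a smooth variety of dimension $k\geq0$.
\begin{enumerate}
\item[$(a)$] For $\sigma_1,\dots,\sigma_k\in G$, the average over $\ell_1,\dots,\ell_k$ of the counting measure of $V\cap\{\ell_1\sigma_1=\dots=\ell_k\sigma_k=0\}$ is $\om_{\sigma_1}\cdots\om_{\sigma_k}|_V$.
\item[$(b)$] $\mm_\sigma(R_V)=\sum_{j=0}^k\int_V\vps\,\om_\sigma^j\om^{k-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By unitary invariance, $\Av\log|\ell\sigma x|^2=\log|\sigma x|^2+\text{const}$. By the Poincar\'e--Lelong formula, the current of integration on $V\cap\{\ell\sigma=0\}$ therefore has average $\om_\sigma|_V$. Almost all these sections are smooth, so $(a)$ follows by induction on $k$.

For $(b)$, replace the rows $\ell_0,\dots,\ell_k$ by $\ell_0\sigma,\dots,\ell_k\sigma$ one at a time. With all rows but $\ell_j$ fixed and general, $R_V$ is a constant times $\prod_i\ell_j(x_i)$, where the $x_i$ are the points of $V$ cut out by the other rows. So replacing $\ell_j$ by $\ell_j\sigma$ adds $\sum_i\vps(x_i)$ to the average of $\log|R_V|^2$ over $\ell_j$. By $(a)$, the average of this sum over the other rows is $\int_V\vps\,\om_\sigma^j\om^{k-j}$.
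\end{proof}

Let $A\in M_n$ and $x\in X$ satisfy $Ax=0$. The rows of $A$ are sections of $L$ vanishing at $x$, so they have a Jacobian
\[
J(A,x)=d\ell_1\wedge\dots\wedge d\ell_n\in(K_X\otimes L^n)_x .
\]
A local parametrization $x(z)\in\C^{N+1}$ of $X$ trivializes $K_X\otimes L^n$, and then $J=\det(Ax'(z))$. Write $\om_\sigma^n=\rho_\sigma\,dV(z)$, where $dV$ is Lebesgue measure. The local formula $|\eta|_\sigma^2=|\eta(z)|^2/(\rho_\sigma|\sigma x|^{2n})$ defines a metric on $K_X\otimes L^n$, and
\begin{equation}\label{metric}
|\eta|_\sigma^2=|\eta|_1^2\,e^{-n\vps}\,\om^n/\om_\sigma^n .
\end{equation}

\begin{lemma}\label{rice}
The average $\Av\sum_{x\in X,\ A\sigma x=0}\log|J(A\sigma,x)|^2_\sigma$ converges absolutely and does not depend on $\sigma$.
\end{lemma}

\begin{proof}
This is the Kac--Rice computation. Replacing $X$ by $\sigma X$, it is enough to show that for $\sigma=1$ the average depends only on $n$ and $d$.

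In a chart $x=(1,w(z))$ write $A=(a,A')$, so that $Ax=0$ means $a=-A'w(z)$. For fixed $A'$, change variables from $a$ to $z$. The real Jacobian is $|\det(Ax')|^2$. For Borel $\chi\geq0$ supported over the chart we obtain
\[
\Av\sum_{Ax=0}\chi(A,x)=\int\Av_x\big[\chi\,|\det(Ax')|^2\big]\frac{dV(z)}{(\pi|x|^2)^n}.
\]
Here $\Av_x$ is the standard Gaussian average on the subspace $\{A:Ax=0\}$, and we have used $\Av e^{-|A'w|^2}=|x|^{-2n}$.

Let $\Gamma$ be the Gram determinant of the projections to $x^\perp$ of the columns of $x'$. Then $\rho_1=n!\,\Gamma/(\pi|x|^2)^n$. Under $\Av_x$, the quantity $|\det(Ax')|^2$ is distributed as $\Gamma\xi$, where $\xi$ is the squared modulus of the determinant of a standard Gaussian $n\times n$ matrix. So $|J|_1^2$ is distributed as $\pi^n\xi/n!$. The average in the lemma is therefore the mean of $(\xi/n!)\log(\pi^n\xi/n!)$ times $\int_X\om^n=d$. The same computation with absolute values gives convergence.
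\end{proof}

\subsection{A product formula}
By Bertini's theorem, $K_X\otimes L^n$ has a rational section $\eta$ whose divisor $D=\sum\pm D_i$ has smooth components: take a quotient of general sections of two very ample bundles. Put $R_D=\prod R_{D_i}^{\pm1}$, a rational function on $M_n$.

Formulas of the following kind are classical for systems of polynomials (see \cite{BJ12}). The Jacobian section is also the basis of Kapadia's argument in \cite{Kap13}.

\begin{proposition}\label{poisson}
There is a constant $c\neq0$ such that, off the zero set of $\Delta_X\prod R_{D_i}$,
\[
\Delta_X(A)=c\,R_D(A)\prod_{x\in X,\ Ax=0}\frac{J(A,x)}{\eta(x)} .
\]
\end{proposition}

\begin{proof}
On this connected open set, $A$ cuts $X$ transversally in $d$ points, none on $D$. So the quotient $\Psi$ of the two sides (with $c=1$) is holomorphic and nowhere zero.

Restrict to a general test line $A_t$, with its curve $C$ and its map $f=u/v$. At $x\in f^{-1}(t)$ we have $d(u-tv)=v\,df$. Hence $J(A_t,x)/\eta(x)$ is the value at $x$ of
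\[
\psi=\frac{d\ell_1\wedge\dots\wedge d\ell_{n-1}\wedge v\,df}{\eta},
\]
a rational function on $C$ which does not depend on $t$. Away from $f^{-1}(\infty)$ its divisor is $\operatorname{Ram}(f)-D|_C$. The product in the statement is the norm of $\psi$ under $f$. So it is a rational function of $t$, with divisor $f_*\operatorname{Ram}(f)-f_*(D|_C)$ on $\C$.

By Lemma \ref{pencil} and the proof of Proposition \ref{degree}, this is also the divisor of $\Delta_X(A_t)/R_D(A_t)$. Hence $\Psi(A_t)$ is constant. It follows that the derivatives of $\Psi$ with respect to the last row vanish identically. The same argument applies to each row.
\end{proof}

The next theorem is due to Paul \cite[Theorem A]{Pau12a}. The norms were made explicit in \cite{Kap13,Pau21}.

\begin{theorem}\label{formula}
For all $\sigma\in G$,
\[
d^2(n+1)\,\nu_X(\sigma)=\mm_\sigma(\Delta(X))-\mm_\sigma(R(X)).
\]
\end{theorem}

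\begin{proof}
Apply Proposition \ref{poisson} to $A\sigma$, take $\log|\cdot|^2$, and average. By Lemmas \ref{rice} and \ref{chow}$(a)$,
\[
\mm(\sigma\Delta_X)=\mm(\sigma R_D)-\int_X\log|\eta|_\sigma^2\,\om_\sigma^n+\text{const},
\]
with a constant independent of $\sigma$. Subtract the case $\sigma=1$, and use \eqref{metric} together with Lemma \ref{chow}$(b)$ for the $D_i$:
\begin{align*}
\mm_\sigma(\Delta_X)={}&\int_D\vps\Theta-\int_X\log|\eta|_1^2\,dd^c\vps\wedge\Theta\\
&+n\int_X\vps\,\om_\sigma^n+\int_X\log\frac{\om_\sigma^n}{\om^n}\,\om_\sigma^n .
\end{align*}
Since $dd^c\log|\eta|_1^2=[D]+\operatorname{Ric}-n\om$, the first line on the right equals $\int_X\vps(n\om-\operatorname{Ric})\wedge\Theta$. By Lemma \ref{chow}$(b)$ for $X$,
\[
\mm_\sigma(\Delta_X)=\int_X\log\frac{\om_\sigma^n}{\om^n}\,\om_\sigma^n-\int_X\vps\operatorname{Ric}\wedge\Theta+n\,\mm_\sigma(R_X).
\]
Comparison with \eqref{chentian} gives
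\[
d\cdot\nu_X(\sigma)=\mm_\sigma(\Delta_X)-\Big(n-\frac\mu{n+1}\Big)\mm_\sigma(R_X).
\]
Multiply by $(n+1)d$ and use \eqref{mu}.
\end{proof}

\subsection{Proofs of Theorems \ref{bounds} and \ref{arcs}}
The remaining steps follow \cite[Section 3]{Pau12b}. Scale $R$ and $\Delta$ to length one, and put
\[
p(\sigma)=\log\|\sigma\Delta\|^2-\log\|\sigma R\|^2 .
\]
By Theorem \ref{formula} and Lemma \ref{mahler},
\begin{equation}\label{compare}
|d^2(n+1)\nu_X-p|\leq C_0\quad\text{on }G .
\end{equation}
The constant depends only on $h$, $n$ and $r$. Now $h$ fixes $N$, we have $n<N$, and $r$ is determined by $n,c_n,c_{n-1}$. So $C_0$ may be taken to depend only on $h,c_n,c_{n-1}$.

\begin{proof}[Proof of Theorem \ref{bounds}]
For $v\neq0$, the point of $\PP(\elam\oplus0)$ nearest to $[(v,w)]$ is $[(v,0)]$, at distance $\arctan(\|w\|/\|v\|)$. The Zariski and Euclidean closures of an orbit agree. Therefore
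\[
\inf_Gp=\log\tan^2d_g(\overline\OO_{R\Delta},\overline\OO_R).
\]
The closures are compact, so the right side is finite exactly when they are disjoint. With \eqref{compare} this proves (1) and (2).

For a one-parameter subgroup $\lambda$, let $w_\lambda(v)$ be the least $\lambda$-weight occurring in $v$. As $t\to0$,
\[
p(\lambda(t))=\big(w_\lambda(\Delta)-w_\lambda(R)\big)\log|t|^2+O(1).
\]
The limit $t\to\infty$ is covered by $\lambda^{-1}$. So $p$ is bounded below on each $\lambda$ if and only if $w_\lambda(\Delta)\leq w_\lambda(R)$ for all $\lambda$. For $\lambda$ in a given maximal torus, $w_\lambda(v)$ is the minimum of $\lambda$ on the lattice polytope $\mathcal N(v)$. These inequalities therefore say that $\mathcal N(R)\subset\mathcal N(\Delta)$, which proves (3).

Fix one maximal torus. By Theorem \ref{main}, applied to $Y_{red}$, we can partition $G\times Y$ into finitely many locally closed sets on each of which the weights occurring in $\sigma R(y)$ and in $\sigma\Delta(y)$ are constant. So the set where $\mathcal N(\sigma R(y))\not\subset\mathcal N(\sigma\Delta(y))$ is constructible, and by Chevalley's theorem so is its image in $Y$. As all maximal tori are conjugate, this image is the complement of the numerically semistable locus. This proves (4).
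\end{proof}

\begin{proof}[Proof of Theorem \ref{arcs}]
By the first paragraph of the last proof, there is a point $b\in\overline\OO_{R\Delta}\cap\overline\OO_R$. Let $\overline G$ be a projective closure of $G$. The closure in $\overline G\times\overline\OO_{R\Delta}$ of the graph of the orbit map is irreducible and has a point over $b$. Take an irreducible curve through that point which meets the graph, and normalize it. This gives a meromorphic germ $\gamma(t)\in G$ with $\gamma(t)[(R,\Delta)]\to b$, so that $p(\gamma(t))\to-\infty$.

The Smith normal form over the discrete valuation ring $\C\{t\}$ gives $\gamma=l\lambda\sigma$, where $l$ and $\sigma$ are holomorphic and invertible at $0$, and $\lambda(t)=\operatorname{diag}(t^{a_i})$. Since $\det\gamma=1$, we have $\sum a_i=0$. After moving a diagonal factor from $l$ to $\sigma$, both take values in $G$. Dropping $l$ changes $p$ by a bounded amount near $t=0$, so \eqref{compare} completes the proof.
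\end{proof}

\end{document}
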